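\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gain}{\mathit{gain}}
\newcommand{\Deal}{\mathit{Deal}}

\title{Computational Sequential Equilibrium:\\ Emulation and Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halpern, Pass, and Seeman showed that a sequential equilibrium of a finite game carries over to every computational game that represents it move by move. We replace their hypothesis by a weaker simulation condition, \emph{emulation}, which allows many messages per move and messages that bind only computationally. If players draw each action when it is due, we also get a stronger conclusion: the strategies are sequentially rational conditional on every efficiently recognizable event, and the transfer is an equivalence. We then determine, under standard cryptographic assumptions, exactly which correlated equilibria can be implemented in this sense without a mediator. With public talk and any number of players, they are those that pay each player at least as much as his worst correlated equilibrium in which he acts independently of the others. With private channels and at least three players, every efficiently samplable correlated equilibrium can be implemented.
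\end{abstract}

\section{Introduction}

Strategic questions about a cryptographic protocol are easiest to answer after the cryptography has been replaced by idealized devices, such as envelopes and mediators. One then wants to know that the answers remain true of the real protocol. For Nash equilibrium (NE), simulation-based security gives such a guarantee \cite{HP15,PTWZ25}. An NE, however, may rest on threats that nobody would carry out. The corresponding result for sequential equilibrium is due to Halpern, Pass, and Seeman \cite{HPS16} (HPS from now on). They consider a sequence $\G$ of games, indexed by a security parameter, that \emph{represents} a finite game $G$, and show that each sequential equilibrium of $G$ yields a computational sequential equilibrium of $\G$.

This theorem is restrictive in two ways. Its hypothesis asks that every real history determine an abstract history of the same length. That excludes protocols that spend many messages on one abstract move, and messages that bind their sender only computationally; HPS leave both as open problems. Its conclusion tests rationality only on average over the real histories that stand for one information set of $G$. But a real player sees much more than that information set, and might recognize the occasions on which a deviation pays.

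One might hope that ordinary simulation suffices for sequential equilibrium as well. It does not. Suppose that a player chooses a bit and is paid its value. In the real protocol he announces the bit and then confirms it, and only the confirmation counts. He can achieve nothing here that he could not achieve in the abstract game. Yet if he has announced $0$ by mistake, he should not go on to confirm it, as the protocol tells him to. What is missing is a guarantee that an abstract move, once made, cannot be taken back.

\paragraph{Our contributions.}
In Section~\ref{sec:emul}, we add this guarantee to ordinary simulation. We call the resulting condition \emph{emulation}, and show that representation is a special case of it.

In Section~\ref{sec:sol}, we prove that NE and sequential equilibrium carry over under emulation (Theorem~\ref{thm:main}). If each abstract action is drawn when it is due, then the result is a \emph{strong} computational sequential equilibrium: under small trembles, no player gains more than a small amount conditional on \emph{any} non-negligible event that he can recognize in polynomial time. In this case the converse also holds. The proof bounds the gain from a real deviation by the abstract regret that the player has yet to incur. We show that, for protocols that are secure against passive players, emulation is necessary for this bound.

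In Section~\ref{sec:ce}, we apply the theorem to the implementation of a correlated equilibrium (CE) by cheap talk. Dodis, Halevi, and Rabin \cite{DHR00} implemented two-player CEs in computational NE, using minimax threats. The sequentially rational protocols of Gradwohl, Livne, and Rosen \cite{GLR13} and of HPS cover only mixtures of NEs. Hub\'a\v{c}ek, Nielsen, and Rosen \cite{HNR13} showed that, under their notion of an empty threat, some two-player CEs cannot be implemented. They singled out the \emph{NE-punishable} CEs, in which every recommendation leaves each player at least his worst Nash payoff. Hub\'a\v{c}ek and Park \cite{HP14} avoid this obstacle with the help of an outside party. Without cryptography, sequential implementation over private channels is known for five or more players \cite{Gerardi04} and for four or more \cite{GH23}.

We give an exact answer for every number of players (Theorem~\ref{thm:char}). Let $w_i$ be player $i$'s lowest payoff in a CE in which his action is independent of the others' actions. A samplable CE can be implemented by public talk if and only if it pays each player $i$ at least $w_i$. With private channels and at least three players, no condition on payoffs is needed. The main difficulty is that a punishment worth $w_i$ may itself be correlated, and has to be generated by players who would rather not carry it out. Our protocols for these results use simultaneous messages. For talk with one speaker at a time, we prove a sufficient condition that covers all the equilibria implemented by HPS and asks for NE-punishability of only one player (Theorem~\ref{thm:turns}).

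\section{Preliminaries}

\subsection{Extensive-form games}

Throughout, $G$ is a finite extensive-form game with players $1,\dots,c$, perfect recall, and depth $d$. It may have chance moves, each of positive probability. Each terminal history has an \emph{outcome} in a finite set $O$, and player $i$ has a utility function $u_i:O\to\mathbb{R}$. The set of actions at an information set $I$ is $A(I)$; these sets are taken to be disjoint. Strategies are behavior strategies, which by Kuhn's theorem are interchangeable with mixed strategies. We write $U_i(\vec\sigma)$ for expected utility, and $\Pr_{\vec\sigma}[a]$ and $\Pr_{\vec\sigma}[I]$ for the probabilities that $a$ is played and that $I$ is reached.

A completely mixed profile is a \emph{conditional $\delta$-equilibrium} if, conditional on reaching any of his information sets, no player can gain more than $\delta$ by changing his play from there on.

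\begin{theorem}[{\cite[Proposition 6]{KW82}; see \cite[Theorem 2.3]{HPS16}}]\label{thm:KW}
A profile $\vec\sigma$ is a sequential equilibrium of $G$, with suitable beliefs, if and only if it is the limit of conditional $\delta_k$-equilibria $\vec\sigma^k$ with $\delta_k\to0$.
\end{theorem}

By continuity, the probabilities in $\vec\sigma^k$ can be taken to be dyadic rationals.

\subsection{Computational games}

A \emph{computational game} is a sequence $\G=(G_1,G_2,\dots)$ of games with the same players, whose rules are computable in polynomial time. A play of $G_n$ consists of polynomially many strings of polynomial length, and has an outcome in $O$. A strategy is a stateful probabilistic polynomial-time (PPT) machine with input $1^n$. Its \emph{view} consists of its observations, its state, and the coins that it has used so far. Expected utility in $G_n$ is denoted $U_i^n$.

We write $x_n\lesssim y_n$ if $x_n\le y_n+\epsilon(n)$ for a negligible function $\epsilon$, and $x_n\approx y_n$ if this holds in both directions. Two sequences of distributions are \emph{close} if their statistical distance is negligible. On a fixed finite set, this is the same as being computationally indistinguishable. A distribution on a finite set is \emph{samplable} if it is close to the output of a PPT algorithm; this holds, for example, if its probabilities are algebraic. A strategy $\sigma_i$ in $G$ is samplable if each $\sigma_i(I)$ is.

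As in HPS, $\vec M$ is a \emph{computational NE} if $U_i^n(M',\vec M_{-i})\lesssim U_i^n(\vec M)$ for all $i$ and all strategies $M'$.

\subsection{Cryptographic tools}

Only the constructions of Section~\ref{sec:ce} use the following tools. They exist under standard assumptions, for instance certified doubly enhanced trapdoor permutations together with dense public-key encryption. A \emph{dealer} is a PPT algorithm that produces one private output for each of two or more parties.

\begin{itemize}
\item[C1.] Noninteractive commitments that are perfectly binding and computationally hiding.
\item[C2.] Noninteractive zero-knowledge proofs of knowledge for NP, with a uniformly random reference string \cite{FLS99,DP92}. Honest proofs are accepted. A simulator can produce a reference string and later, without a witness, a proof of an adaptively chosen true statement, indistinguishably from the real ones. An extractor can produce an indistinguishable reference string and then, except with negligible probability, recover a witness from any accepted proof that a PPT prover finds.
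\item[C3.] For every dealer, a broadcast protocol that is secure against passive parties, and whose number of rounds is a constant independent of the dealer \cite{Yao86,GMW87,BMR90}. That is, the random tape of any one party together with the transcript can be simulated from that party's output, and the transcript alone can be simulated from nothing. In both cases the simulation is indistinguishable from an honest run jointly with all the outputs.
\item[C4.] Existentially unforgeable signatures and, for every dealer, a broadcast protocol with identifiable abort \cite{GMW87,IOZ14}. That is, for every PPT cheater, who may speak last in each round and may have auxiliary input, there is a simulator that receives the cheater's output from the dealer and then decides whether the other parties receive their outputs or are all told the cheater's name. The cheater's view and the others' outputs are jointly indistinguishable in the real and simulated executions.
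\end{itemize}

\section{Emulating a Finite Game}\label{sec:emul}

\subsection{Definitions}

We do not map real histories to abstract ones. We ask only that a player who follows the protocol know which abstract moves he has made.

\begin{definition}
An \emph{implementation} $\F$ assigns to each samplable strategy $\sigma_i$ in $G$ a strategy $\F(\sigma_i)$ in $\G$ that keeps a private \emph{record}. At some of its moves the machine appends an action of $G$ to the record, which is always the sequence of $i$'s actions along some history of $G$. Before each move, its view determines in polynomial time whether it will append an action and, if so, from which set $A(I)$; we then say that it is \emph{at} $I$.

The implementation is \emph{online} if all the strategies $\F(\sigma_i)$ of player $i$ run the same program, which consults $\sigma_i$ only when it is at some $I$, and then only to obtain the action to be recorded, as a fresh draw from $\sigma_i(I)$.
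\end{definition}

A \emph{trigger} for $i$ is a PPT algorithm $T$ that is shown $i$'s view before each of his moves and may \emph{fire}, at most once. The strategy $M[T,M']$ follows $M$ until $T$ fires, and then hands its view to $M'$, which makes the current move and all later ones. For example, $T_I$ denotes the trigger that fires when the machine is at $I$.

\begin{definition}\label{def:emul}
$\G$ \emph{$\F$-emulates} $G$ if the following hold for every samplable profile $\vec\sigma$, where $\vec M=\F(\vec\sigma)$.
\begin{itemize}
\item[EM1.] The outcome distributions of $\vec M$ and $\vec\sigma$ are close, and each action $a$ is recorded with probability $\approx\Pr_{\vec\sigma}[a]$.
\item[EM2.] For every player $i$, trigger $T$, and strategy $M'$, there are strategies $\tau_1,\tau_2,\dots$ for $i$ in $G$ such that
\begin{itemize}
\item[(a)] the outcome distributions of $(M_i[T,M'],\vec M_{-i})$ in $G_n$ and of $(\tau_n,\vec\sigma_{-i})$ in $G$ are close;
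\item[(b)] $p_n(a)\lesssim\Pr_{\tau_n,\vec\sigma_{-i}}[a]$ for each action $a$ of $i$, where $p_n(a)$ is the probability that $a$ is recorded without $T$ having fired.
\end{itemize}
\end{itemize}
\end{definition}

EM2(a) is ordinary simulation. EM2(b) says that the simulation can be made to respect the moves that the player recorded before he deviated. The strategies $\tau_n$ need not be efficient.

\subsection{Representation is a special case}

If $\G$ represents $G$ in the sense of \cite[Definition 3.3]{HPS16}, then there are maps $f_n$ from the histories of $G_n$ to those of $G$ that preserve length, prefixes, the player to move, and utilities. There is also a map $\F$ on strategies with three properties. First, the image under $f_n$ of the play of $\F(\vec\sigma)$ is close to the play of $\vec\sigma$. Second, $\F(\sigma_i)$ can compute in polynomial time the action of $G$ that each of its moves stands for. Third, if one player $i$ deviates to any PPT strategy, then the image of the play is indistinguishable from the play of $(\tau_n,\vec\sigma_{-i})$ for some sequence $\tau_n$.

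\begin{lemma}\label{lem:rep}
If $\G$ represents $G$, then $\G$ emulates $G$.
\end{lemma}
\begin{proof}
Let $O$ be the set of terminal histories of $G$, and let the outcome of $h$ be $f_n(h)$. By the second property, $\F(\sigma_i)$ can record the action that each of its moves stands for. Since the sets $A(I)$ are disjoint, a trial run of the move also tells it which $I$ it is at. The first property gives EM1. The third, applied to $M_i[T,M']$, gives EM2(a). An action recorded before $T$ fires occurs in the image of the terminal history, because $f_n$ preserves prefixes. Hence EM2(b) follows from EM2(a).
\end{proof}

The converse fails. The game in Section~\ref{sec:turns} runs an arbitrary secure protocol between two abstract moves, and its messages bind only computationally.

\section{Solution Concepts under Emulation}\label{sec:sol}

\subsection{A regret bound}

Fix a player $i$ and a completely mixed profile $\vec\sigma$. By perfect recall, the conditional distribution on an information set $I$ of $i$ does not depend on $i$'s strategy. For $a\in A(I)$, let $v(I,a)$ be the most that $i$ can expect against $\vec\sigma_{-i}$, conditional on reaching $I$ and playing $a$. Let $v(I)=\max_a v(I,a)$, and call $r(a)=v(I)-v(I,a)\ge0$ the \emph{regret} of $a$. Let $v^*$ be the payoff of a best response to $\vec\sigma_{-i}$.

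Along a play, list the values $v(I)$ at $i$'s successive information sets, followed by his utility. The first number has mean $v^*$. Given that $i$ plays $a$ at $I$, the next number has mean $v(I)-r(a)$, whatever his strategy. So, for every strategy $\tau$,
\begin{equation}\label{eq:regret}
U_i(\tau,\vec\sigma_{-i})=v^*-\sum_a r(a)\Pr\nolimits_{\tau,\vec\sigma_{-i}}[a].
\end{equation}
(This is a form of the performance difference identity \cite{KL02}.) If $\vec\sigma$ is a conditional $\delta$-equilibrium, then the same argument started at $I$ gives
\begin{equation}\label{eq:cond}
\sum_{a\succeq I} r(a)\Pr\nolimits_{\vec\sigma}[a]\le\delta\Pr\nolimits_{\vec\sigma}[I],
\qquad\text{and hence}\qquad
\sum_{a\in A(I)}\sigma_i(a)r(a)\le\delta,
\end{equation}
where $a\succeq I$ ranges over $i$'s actions at $I$ and at the information sets that follow $I$.

Define $\gain_n(\vec M;T,M')=U_i^n(M_i[T,M'],\vec M_{-i})-U_i^n(\vec M)$.

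\begin{lemma}\label{lem:regret}
Suppose that $\G$ $\F$-emulates $G$ and that $\vec\sigma$ is samplable and completely mixed. Let $q_n(a)$ be the probability, when $\F(\vec\sigma)$ is played, that $i$ records $a$ at or after the move where $T$ fires. Then, for every $M'$,
\begin{equation}\label{eq:bound}
\gain_n(\F(\vec\sigma);T,M')\lesssim\sum_a r(a)q_n(a).
\end{equation}
\end{lemma}
\begin{proof}
Let $\vec M=\F(\vec\sigma)$. The plays with and without the deviation agree until $T$ fires, so $p_n(a)$ is the same in both. By EM1, $p_n(a)+q_n(a)\approx\Pr_{\vec\sigma}[a]$. Together with \eqref{eq:regret}, EM1 thus gives
\[
U_i^n(\vec M)\approx v^*-\sum_a r(a)\bigl(p_n(a)+q_n(a)\bigr).
\]
By EM2, \eqref{eq:regret}, and the fact that $r\ge0$,
\[
U_i^n(M_i[T,M'],\vec M_{-i})\approx v^*-\sum_a r(a)\Pr\nolimits_{\tau_n,\vec\sigma_{-i}}[a]\lesssim v^*-\sum_a r(a)p_n(a).
\]
Subtracting proves the lemma.
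\end{proof}

\subsection{Computational sequential equilibrium}

The next definition makes no reference to an underlying game. It is a computational counterpart of the conditional $\epsilon$-equilibria of Myerson and Reny \cite{MR20}.

\begin{definition}\label{def:strong}
$\vec M$ is a \emph{strong computational sequential equilibrium with trembles} $\vec M^1,\vec M^2,\dots$ if it is a computational NE and there are numbers $\delta_k\to0$ such that, for all $k$ and $i$,
\begin{itemize}
\item[(i)] from any common view, and against any behavior of the others, $M_i^k$ and $M_i$ generate plays whose statistical distance is $\lesssim\delta_k$;
\item[(ii)] $\gain_n(\vec M^k;T,M')\lesssim\delta_k\Pr[T\text{ fires}]$ for every trigger $T$ and strategy $M'$ for $i$.
\end{itemize}
\end{definition}

Condition (ii) constrains play only on events that the trembles reach with non-negligible probability, so we always say which trembles we use. In the next theorem they are images of completely mixed profiles, as in HPS. By EM1, each of them reaches every information set of $G$ with probability bounded away from $0$.

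\begin{theorem}\label{thm:main}
Suppose that $\G$ $\F$-emulates $G$, and let $\vec\sigma$ be samplable.
\begin{itemize}
\item[(a)] If $\vec\sigma$ is an NE, then $\F(\vec\sigma)$ is a computational NE.
\item[(b)] If $\vec\sigma$ is a sequential equilibrium, then there are completely mixed profiles $\vec\sigma^k\to\vec\sigma$ and numbers $\delta_k\to0$ such that $\F(\vec\sigma^k)$ satisfies {\rm(ii)} for all the triggers $T_I$.
\item[(c)] If $\F$ is online, then $\vec\sigma$ is a sequential equilibrium if and only if, for some completely mixed samplable profiles $\vec\sigma^k\to\vec\sigma$, $\F(\vec\sigma)$ is a strong computational sequential equilibrium with trembles $\F(\vec\sigma^k)$.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), apply EM2(a) with the trigger that fires at once. Together with EM1, this gives
\[
U_i^n(M',\F(\vec\sigma_{-i}))\approx U_i(\tau_n,\vec\sigma_{-i})\le U_i(\vec\sigma)\approx U_i^n(\F(\vec\sigma)).
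\]

For (b), take dyadic profiles $\vec\sigma^k$ and numbers $\delta_k$ as in Theorem~\ref{thm:KW}, and apply Lemma~\ref{lem:regret} to $\vec\sigma^k$ and $T_I$. The actions recorded once $T_I$ has fired are exactly the recorded actions $a\succeq I$. By EM1 and \eqref{eq:cond}, the right side of \eqref{eq:bound} is $\lesssim\delta_k\Pr_{\vec\sigma^k}[I]\approx\delta_k\Pr[T_I\text{ fires}]$.

For the ``only if'' part of (c), take the same $\vec\sigma^k$ and an arbitrary trigger $T$. Let $q_n(I)$ be the probability that the machine is at $I$ at or after the move where $T$ fires. The action at $I$ is drawn with coins that $T$ has not yet seen, so $q_n(a)=q_n(I)\sigma_i^k(a)$ for $a\in A(I)$. At most $d$ actions are recorded. Hence \eqref{eq:cond} and \eqref{eq:bound} give
\[
\gain_n(\F(\vec\sigma^k);T,M')\lesssim\delta_k\sum_I q_n(I)\le d\,\delta_k\Pr[T\text{ fires}].
\]
The machines $\F(\sigma_i^k)$ and $\F(\sigma_i)$ differ only in at most $d$ draws. Coupling these draws proves (i), with a bound that tends to $0$ as $k$ grows. Finally, a sequential equilibrium is an NE, so part (a) applies.

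For the ``if'' part, fix $k$ and an information set $I$ of $i$. Let $\sigma'$ be a pure best response to $\vec\sigma^k_{-i}$ at and after $I$, and agree with $\sigma_i^k$ elsewhere. Since $\F$ is online, $\F(\sigma_i^k)[T_I,\F(\sigma')]$ behaves as $\F(\sigma')$ does. By (ii) and EM1,
\[
U_i(\sigma',\vec\sigma^k_{-i})-U_i(\vec\sigma^k)\lesssim\delta_k\Pr\nolimits_{\vec\sigma^k}[I].
\]
Neither side depends on $n$, so the inequality holds exactly. Thus $\vec\sigma^k$ is a conditional $\delta_k$-equilibrium, and Theorem~\ref{thm:KW} applies.
\end{proof}

Dividing the inequality in (b) by the probability of reaching $I$ gives the inequality by which HPS define computational sequential equilibrium. (They also give every string positive probability, which is arranged by adding negligible noise.) In view of Lemma~\ref{lem:rep}, parts (a) and (b) extend their Theorems 4.2 and 4.6. Part (c) strengthens the conclusion. It applies to both of their examples, if each action is chosen when it is due.

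\subsection{Emulation is necessary}

EM2(b) cannot be dropped. The announce-and-confirm protocol of the introduction, with the bit recorded when it is announced, is online and satisfies EM1 and EM2(a). But under any completely mixed strategy, the player gains $1$ conditional on having announced $0$.

More generally, the regret bound forces emulation. Call an online implementation \emph{passively secure} if switching to another abstract strategy can be simulated. Precisely, for all samplable $\vec\sigma$, all $i$ and $T$, and all pure strategies $\beta$, suppose that $i$ plays $\F(\sigma_i)[T,\F(\beta)]$ against $\F(\vec\sigma_{-i})$ and keeps recording after the switch. We require strategies $\tau_n$ such that the outcome distribution is close to that of $(\tau_n,\vec\sigma_{-i})$, and each action $a$ of $i$ is recorded with probability $\approx\Pr_{\tau_n,\vec\sigma_{-i}}[a]$.

\begin{proposition}
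Let $\F$ be online and passively secure, and suppose that EM1 holds. Let $\vec\sigma$ be samplable and completely mixed. Then EM2 holds at $\vec\sigma$ if and only if \eqref{eq:bound} holds for all $i$, $T$, $M'$, and all utility functions on $O$.
\end{proposition}
\begin{proof}
One direction is the proof of Lemma~\ref{lem:regret}. For the other, fix $i$, $T$, and $M'$, and let $o_n$ be the outcome distribution of the deviation. Let $P$ be the set of pairs $(o,p)$ of real vectors such that some strategy of $i$, played against $\vec\sigma_{-i}$, has outcome distribution $o$ and plays each action $a$ with probability at least $p(a)$. EM2 says that $(o_n,p_n)$ is at negligible distance from $P$.

The set $P$ is a polyhedron that is closed downward in $p$. It is therefore defined by finitely many inequalities $u\cdot o+\lambda\cdot p\le b$ with $\lambda\ge0$. By Hoffman's bound \cite{Hoffman52}, the distance from $P$ is at most a constant times the largest violation of these inequalities. So it suffices to show that each is violated only negligibly.

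Fix one, and take $u$ to be $i$'s utility function. Let $\beta$ choose an action of regret $0$ everywhere, and let $o'_n$ be the outcome distribution when $i$ plays $\F(\sigma_i)[T,\F(\beta)]$. Passive security and $\lambda\ge0$ give $u\cdot o'_n+\lambda\cdot p_n\lesssim b$. Passive security and \eqref{eq:regret} give $u\cdot o'_n\approx v^*-\sum_a r(a)p_n(a)$. By \eqref{eq:bound} and EM1, $u\cdot o_n\lesssim v^*-\sum_a r(a)p_n(a)$. Hence $u\cdot o_n+\lambda\cdot p_n\lesssim b$.
\end{proof}

\section{Application: Which Correlated Equilibria Need a Mediator?}\label{sec:ce}

Let $\Gamma$ be a finite normal-form game with $c\ge2$ players, action sets $A_i$, and rational payoffs. Outcomes are now action profiles. For a measure $\rho$ on profiles and a map $\phi:A_j\to A_j$, let
\[
D_{j,\phi}(\rho)=\sum_a\rho(a)\bigl(u_j(\phi(a_j),a_{-j})-u_j(a)\bigr).
\]
A distribution $\rho$ is a \emph{$\theta$-CE} if $D_{j,\phi}(\rho)\le\theta$ for all $j$ and $\phi$; a CE is a $0$-CE. Define
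\[
w_i=\min\{u_i(\rho):\rho\text{ is a CE under which $a_i$ is independent of $a_{-i}$}\}.
\]
The set is compact and contains every NE. For two players, $w_i$ is $i$'s worst Nash payoff.

A \emph{cheap-talk extension} of $\Gamma$ is a computational game in which the players talk for at most polynomially many rounds and then play $\Gamma$. In each round, some set of players simultaneously broadcast strings or stay silent. The public transcript determines who may speak and when the talk stops. There are no chance moves and there is no setup. The talk is \emph{public} if these broadcasts are the only messages. With \emph{private channels}, a speaker can also send a private message to each player.

Trembles \emph{allow silence} if, for each $k$, there is a $\gamma_k>0$ such that, for all large $n$ and whatever the others send, each $M_i^k$ is silent throughout the talk with probability at least $\gamma_k$. This is a minimal requirement: it makes condition (ii) apply after a player has refused to talk. A distribution $\pi$ is \emph{implementable} if some extension has a strong computational sequential equilibrium, with trembles that allow silence, whose outcome distribution is close to $\pi$.

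\begin{theorem}\label{thm:char}
Assume C1--C3.
\begin{itemize}
\item[(a)] $\pi$ is implementable by public talk if and only if it is a samplable CE and $u_i(\pi)\ge w_i$ for all $i$.
\item[(b)] If $c\ge3$, then $\pi$ is implementable with private channels if and only if it is a samplable CE.
\end{itemize}
In both cases a constant number of rounds suffices. The ``only if'' parts need no assumptions.
\end{theorem}

With two players, private channels add nothing, so the theorem covers both models completely.

\begin{exm}{\rm
Let $A_1=A_2=\{0,1,2\}$. Player 1 gets $(a_2-a_1)\bmod3$, minus $6$ if $a_2=0$, and player 2's payoff is symmetric. The penalties do not affect incentives, so this is strategically the game of Moulin and Vial \cite{MV78}. Its only NE is uniform, and pays each player $-1$. Add a third player whose action is irrelevant, and who gets $1$ if $a_1=a_2$ and $0$ otherwise.

Put weight $1$ or $2$ on each of the six pairs with $a_1\ne a_2$, and normalize. If a player's recommendation earns him $1$ with weight $\alpha$ and $2$ with weight $\beta$, before penalties, then obedience is optimal when $\alpha\le2\beta$. So all these distributions are CEs, and $(w_1,w_2,w_3)=(-1,-1,0)$.

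Equal weights give payoffs $(-1/2,-1/2,0)$, so this CE is implementable by public talk. Yet it is not a mixture of NEs. It pays player 3 less than his Nash payoff of $1/3$, and each of the other two players expects only $-3/2$ when told to play $1$. If we double the two weights with $a_2=0$, then player 1's payoff falls to $-3/2$. That CE is implementable with private channels but not by public talk.
}\end{exm}

\subsection{What silence guarantees}

We first prove the ``only if'' parts. Rescale the payoffs to lie in $[0,1]$, and suppose that $\vec M$ implements $\pi$. Running $\vec M$ samples $\pi$. Since $\vec M$ is a computational NE, no player $j$ gains more than negligibly by applying a map $\phi$ to his final action. Hence $\pi$ is a CE.

Now suppose that the talk is public, and fix $i$. The idea is that a silent player has no secrets, since anyone can run his machine on the transcript. Fix $0<\eta<1/2$, choose $k$ with $\delta_k\le\eta$, and let $\gamma=\gamma_k$. Write $|\cdot|$ for the $\ell_1$ norm.

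For a complete transcript $h$ in which $i$ never speaks, and for $b\in A_i$, let $g_h(b)$ be the probability that $M_i^k$, when fed the others' messages in $h$, stays silent throughout and then plays $b$. Thus $|g_h|\ge\gamma$. Any player can estimate $g_h$ by the vector $z$ of empirical frequencies in $L$ independent runs of $M_i^k$. The expected value of $|z-g_h|$ is at most $|A_i|/\sqrt L$. Fix $L$ so that this is at most $\eta^2\gamma$. The estimate takes at most $N=(L+1)^{|A_i|}$ values, a bound that does not depend on $n$.

Let $Q$ be the joint distribution of $(h,z,a_{-i})$ when $i$ is silent and the others use $\vec M^k_{-i}$. Conditional on $z$, let $y_z$ be the distribution of $a_{-i}$, and let $e_z$ be the mean of $|z-g_h|$. Call $z$ \emph{good} if $Q(z)\ge\eta/N$ and $e_z\le\eta\gamma$. By Markov's inequality, the good values have total probability at least $1-2\eta$. If $z$ is good, then $|z|\ge\gamma-e_z\ge\gamma/2$, and we set
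\[
\rho_z=(z/|z|)\times y_z,\qquad \kappa_z=Q(z)\,|z|\ge\eta\gamma/(2N).
\]

We claim that, for large $n$, $\rho_z$ is a $5\eta$-CE for every good $z$. For any player $j$, consider the trigger that fires just before his final move if $i$ has been silent and a fresh estimate equals $z$. The players have independent coins and interact only through $h$. So, under $\vec M^k$, the probability that this trigger fires and $(b,a_{-i})$ is played is
\[
\mu_z(b,a_{-i})=\sum_h Q(h,z,a_{-i})\,g_h(b).
\]
Replacing $g_h$ by $z$ in this sum gives $\kappa_z\rho_z(b,a_{-i})$. Therefore $|\mu_z-\kappa_z\rho_z|\le Q(z)e_z\le2\eta\kappa_z$, and in particular $|\mu_z|\le2\kappa_z$. Apply (ii) to the deviation that computes the prescribed action and then applies $\phi$ to it. This gives $D_{j,\phi}(\mu_z)\lesssim\eta|\mu_z|$, and so
\[
\kappa_zD_{j,\phi}(\rho_z)\le D_{j,\phi}(\mu_z)+2\eta\kappa_z\lesssim4\eta\kappa_z.
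\]
There are finitely many triples $(z,j,\phi)$, and $\kappa_z$ is bounded away from $0$. The claim follows.

Let $w_i(\theta)$ be the least payoff of $i$ in a $\theta$-CE under which $a_i$ is independent of $a_{-i}$. By compactness, $w_i(\theta)\to w_i$ as $\theta\to0$. Suppose that $i$ stays silent, computes $z$, and plays according to $z/|z|$ (arbitrarily if $z=0$). By the claim, his payoff against $\vec M^k_{-i}$ is $\gtrsim(1-2\eta)w_i(5\eta)$. By (i), his payoff against $\vec M_{-i}$ is smaller by $\lesssim(c-1)\eta$. Since $\vec M$ is a computational NE,
\[
u_i(\pi)\ge(1-2\eta)\,w_i(5\eta)-(c-1)\eta.
\]
Letting $\eta\to0$ gives $u_i(\pi)\ge w_i$. \qed

\subsection{The underlying game}

We prove the two ``if'' parts together, and call them the public and the private case. The players generate $\pi$ and all the punishments in parallel, and the punishment of $j$ makes progress exactly when $j$ alone is silent. Progress is never lost, so the talk has bounded length. After any history, a player who deviates alone can advance only $\pi$ or his own punishment.

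Let $\pi^0=\pi$, and let $\pi^*$ be an NE. In the public case, let $\pi^j$ attain the minimum that defines $w_j$. In the private case, let $\pi^j=\pi$. Each $\pi^s$ is a CE, and
\begin{equation}\label{eq:punish}
u_j(\pi^j)\le u_j(\pi)\quad\text{for all }j.
\end{equation}
The NEs and the minimizers form nonempty semialgebraic sets defined over $\mathbb{Q}$, so we can choose them with algebraic probabilities. Thus every $\pi^s$ is samplable.

There is a \emph{session} for each $s\in\{0,1,\dots,c\}$. The \emph{members} of session $0$ are all the players, and those of session $j$ are all the players but $j$. The \emph{recipients} of a session are its members and, in the private case, also the remaining player. As an exception, if $c=2$ then sessions $1$ and $2$ have no members or recipients; here $\pi^1$ and $\pi^2$ are NEs. We regard $*$ as having no recipients. In all cases, the coordinate of a non-recipient under $\pi^s$ is independent of the other coordinates. We identify the support of each marginal of each $\pi^s$ with a cyclic group.

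The game $G$ depends on a constant $m$, fixed in Section~\ref{sec:real}. In each round, the players simultaneously choose whether to speak or be silent, and these choices are then made public. The round has \emph{type} $0$ if nobody is silent, type $j$ if only $j$ is silent, and type $*$ otherwise. The talk ends when type $*$ occurs for the first time, or another type occurs for the $m$th time. That type is the \emph{verdict}. The talk thus lasts at most $R=(c+1)(m-1)+1$ rounds, after which $\Gamma$ is played.

A session is \emph{ripe} if its type has occurred $m-1$ times in earlier rounds. In each round, for each ripe session $s$, chance draws a fresh profile from $\pi^s$. At the end of the round, each recipient $l$ is told his coordinate, provided that all the members other than $l$ spoke. In the private case, each speaking member of a ripe session $j\ne0$ also chooses a secret \emph{shift} in $j$'s group, and $j$ is told his coordinate plus the sum of the shifts. If the verdict is $s\ne*$, then every recipient of $s$ is told a value for the last draw of $s$. We call this value his \emph{recommendation}.

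In the profile $\vec\sigma$, every player always speaks, with all shifts $0$. After verdict $s$, a recipient obeys his recommendation and a non-recipient plays his marginal of $\pi^s$. The one exception is a player who put a nonzero shift on the last draw of $s$. He plays a pure best response, given that the others obey and that nobody else shifted. This profile is samplable, and its outcome distribution is $\pi$.

\begin{lemma}\label{lem:ideal}
$\vec\sigma$ is a sequential equilibrium of $G$.
\end{lemma}
\begin{proof}
At every information set, mix $\vec\sigma$ with the uniform distribution, giving the latter weight $\epsilon$. The probability of each move in the talk then depends only on the public history, so these moves say nothing about the draws. Given that a player speaks, he uses a nonzero shift with probability $O(\epsilon)$. Every group element lies in the relevant support, so anything that a player is told is consistent with the others' shifts being $0$. In the limit, therefore, each player believes that the others have never shifted and are speaking in the current round. He believes that the draws are independent, each distributed as $\pi^s$ conditioned on what he was told about it.

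With these beliefs the final moves are optimal, because each $\pi^s$ is a CE. Now consider any move of player $i$ during the talk. He expects the others to speak from now on. Whatever he does, the verdict will be $0$ or $i$. His shifts affect neither of these sessions, and he learns nothing about the decisive draw until after his last move in the talk. So he can expect at most $\max(u_i(\pi),u_i(\pi^i))$, which is $u_i(\pi)$ by \eqref{eq:punish}. Following $\sigma_i$ leads to verdict $0$ and gives him $u_i(\pi)$.
\end{proof}

\subsection{Emulating the underlying game}\label{sec:real}

For each session $s$ that has members, let $\Deal_s$ be the following dealer. It draws $R$ independent profiles from $\pi^s$, one for each round. It splits each recipient's coordinate in each profile into uniformly random additive shares, one for each member, and gives each member his shares. Let $\Pi_s$ be the protocol for $\Deal_s$ given by C3. Choose $m$ so that, after padding, each $\Pi_s$ has $m-4$ rounds.

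A session consists of $m$ steps. The first is a jointly controlled lottery \cite{AM95}, and the rest follow the compiler of Goldreich, Micali, and Wigderson \cite{GMW87}.
\begin{description}
\item[Step 1.] Each member sends a uniform string. The XOR of these strings is cut into separate reference strings, one for each member and each round of talk.
\item[Step 2.] Each member $l$ commits to a uniform string $x_l$, and proves that he knows an opening.
\item[Step 3.] Each member sends a uniform string for the next member in cyclic order. If $x'_l$ is the string sent for $l$, then $l$'s random tape in $\Pi_s$ is $x_l\oplus x'_l$.
\item[Steps 4 to $m-1$.] The members run $\Pi_s$, one round per step.
\item[Step $m$.] In round $t$ of the talk, each member broadcasts his shares of the \emph{other} members' coordinates in the $t$th profile. In the private case, each member of session $j\ne0$ also sends $j$, privately, his share of $j$'s coordinate plus his shift. A missing or malformed private message is read as $0$.
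\end{description}
From Step 4 on, each broadcast comes with a proof that it is the prescribed one, given the earlier messages of the session and some opening of the sender's commitment.

In the computational game $\G$, every player may speak in every round. The current step of session $s$ is one more than the number of earlier rounds of type $s$. To speak, a player broadcasts his messages for the current steps of all his sessions. A broadcast that is malformed or contains a rejected proof counts as silence. The types are thus determined by the public transcript, and the talk stops at the verdict. In a round of type $s$, only the messages for session $s$ are \emph{entered} in the transcript of their session. Messages for Steps 2 to $m-1$ are repeated, with fresh proofs, until they are entered. The strings for Step 1 are chosen afresh in each round.

The machine $\F(\sigma_i)$ computes its information set in $G$ from the pattern of silence, its own record, and the sums of the shares of its coordinates. It then draws an action from $\sigma_i$, records it, and carries it out. This implementation is online.

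\begin{lemma}\label{lem:real}
$\G$ $\F$-emulates $G$.
\end{lemma}
\begin{proof}
Fix an arbitrary samplable profile $\vec\sigma$ and a strategy $B=\F(\sigma_i)[T,M']$ for $i$. Call the other players honest. We change the experiment in five stages. At each stage, the joint distribution of $B$'s view and the outcome changes indistinguishably.

\emph{1. Reference strings.} Every session that has members has an honest one. In each round, $B$'s broadcast is fixed before it sees the honest Step 1 strings, which are fresh. So the reference strings are uniform. We may choose them in advance, and adjust one honest member's string in the round in which Step 1 is entered.

\emph{2. Proofs.} Let the extractor generate $i$'s reference strings. Let the zero-knowledge simulator generate the honest players' reference strings and proofs. Halt if an accepted proof of $B$ yields no witness. This event is efficiently detectable, so its probability is negligible here and at the later stages. In each session of which $i$ is a member, the experiment now extracts $x_i$ when Step 2 is entered. By perfect binding, every accepted broadcast of $B$ from Step 4 on is the one prescribed by the tape $x_i\oplus x'_i$.

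\emph{3. Commitments.} The honest openings are no longer used. By hiding, we can replace the honest commitments with commitments to zeros.

\emph{4. Tapes.} An honest string $x_l$ now occurs only in the tape $x_l\oplus x'_l$. This tape is therefore uniform and independent of everything earlier, even if $B$ chose $x'_l$. The string $x'_i$ is chosen by an honest player after $x_i$ has been entered. So we may choose all the tapes of $\Pi_s$ in advance, uniformly and independently, and let $x'_i$ be the XOR of $x_i$ and the tape chosen for $i$. The messages of $\Pi_s$ then come from an honest run that was sampled in advance. The experiment uses only the transcript of this run, $i$'s tape if he is a member, and the outputs.

\emph{5. Dealers.} By C3, we can take the outputs from $\Deal_s$, and simulate the transcript and $i$'s tape from $i$'s output alone.

In the resulting experiment, $B$'s view depends on the drawn profiles and the honest shifts only through the shares that it receives. The shares that it sees of another member's coordinate are uniform, since that member never reveals his own share. In the private case, a member of session $j$ sees only one share of $j$'s coordinate, and there are at least two members. The shares that $B$ receives of $i$'s own coordinate are uniform if some member other than $i$ is silent. Otherwise they are uniform subject to their sum, which is the value that $i$ is told in $G$. The honest players, for their part, compute exactly the values that they are told in $G$, where $i$'s shift is the difference between $B$'s private message and its true share.

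A player in $G$ can therefore generate $B$'s view round by round. Let $\tau_n$ do so. It speaks when $B$'s broadcast is accepted, uses the shifts just described, and copies $B$'s final action. It plays arbitrarily if the experiment halts. This proves EM2(a).

Until $T$ fires, $B$ runs the prescribed machine. Except with negligible probability, it then computes the true information sets and records exactly the actions that $\tau_n$ plays. The record is part of $B$'s view, so the five stages change $p_n(a)$ only negligibly. This proves EM2(b). If $T$ never fires, then $\tau_n$ draws its actions from $\sigma_i$, up to negligible error, and we get EM1.
\end{proof}

By Lemmas~\ref{lem:ideal} and~\ref{lem:real} and Theorem~\ref{thm:main}(c), the image under $\F$ of the profile of Lemma~\ref{lem:ideal} is a strong computational sequential equilibrium. Its outcome distribution is close to $\pi$. The trembles are images of completely mixed profiles and there are at most $R$ rounds, so they allow silence. Indeed, each of them gives every possible pattern of silence a probability bounded away from $0$. This completes the proof of Theorem~\ref{thm:char}. \qed

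\subsection{One speaker at a time}\label{sec:turns}

The protocols of \cite{GLR13,HPS16} have no simultaneous messages. Our theorem applies to that setting too. We use the familiar threat of a bad NE, as in \cite{BP98,GLR13,HNR13,HPS16}. Let $W_i$ be $i$'s worst Nash payoff, and let $\nu^i$ be an NE with algebraic probabilities that attains it.

\begin{theorem}\label{thm:turns}
Assume C4. Let $\pi$ be a samplable CE such that $u_i(\pi)\ge W_i$ for all $i$, and $E_\pi[u_c\mid a_c]\ge W_c$ for every action $a_c$ of positive probability. Then $\pi$ is implementable by public talk with one speaker in each round.
\end{theorem}

Every mixture of NEs satisfies both inequalities, since each action in the support of an NE earns that NE's payoff.

\begin{proof}
In the underlying game, chance draws $a$ from $\pi$. There are two passes, in each of which players $1,\dots,c$ in turn say ``go'' or ``quit''. The first ``quit'' ends the talk. Player $c$ is told $a_c$ just before his second turn. The others are told their coordinates at the end, if nobody has quit. Consider the profile in which everyone says ``go'' and obeys, and $\nu^j$ is played if $j$ quits. Use trembles that are independent of $a$. The final moves are optimal, and by the two inequalities nobody ever gains by quitting. So this is a sequential equilibrium.

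In the computational game, ``go'' in the first pass is a fixed message, and anything else means ``quit''. The players then run the protocol of C4, speaking in turn, for the following dealer. It draws $a$ and splits each coordinate into additive shares, one for each player. It signs each share, together with its indices, under a fresh key. Each player receives his signed shares and the verification key. In the second pass, a player says ``go'' by broadcasting his signed shares of the other players' coordinates, and anything else means ``quit''. If the protocol has aborted and named $j$, then the others say ``go'' with the fixed message instead, and $j$ is deemed to quit at his turn. A player who follows the protocol quits by staying silent, and is silent once anyone has quit. Actions are drawn and recorded when they are due, so the implementation is online.

EM1 follows from the correctness of the protocol. For EM2, replace the protocol by the simulated execution for the deviator $B$. The strategy $\tau_n$ runs this simulation, giving the simulator uniform shares signed under a key that $\tau_n$ generates itself. If the simulator aborts, $\tau_n$ quits at its second turn. Otherwise it produces the other players' signed shares as they are needed. These are uniform, except that the last share of $i$'s coordinate is chosen to match the value that $i$ is told. This is possible because that share comes from player $c$ if $i<c$, and from player $c-1$ if $i=c$. The strategy $\tau_n$ says ``go'' when $B$ does, and copies $B$'s final action. By unforgeability, $B$ can say ``go'' only with the shares that it was dealt, so the others reconstruct their true coordinates. This gives EM2(a).

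If $T$ has not fired by the end of the protocol, then in the real execution there is no abort and $B$ holds correctly signed shares. This can be checked from $B$'s view and the others' outputs, so it also holds in the simulation, where unforgeability makes these the dealt shares. (All these statements hold except with negligible probability.) Thus $B$ records the actions that $\tau_n$ plays, which gives EM2(b).

Now apply Theorem~\ref{thm:main}(c). The trembles allow silence, because each player quits at his first turn with probability bounded away from $0$.
\end{proof}

\section{Conclusion}

Sequential equilibrium carries over from an abstract game to a protocol if deviations can be simulated without undoing the moves already made. If actions are drawn when they are due, it carries over conditional on all efficiently recognizable events. This let us settle which correlated equilibria can be implemented by cheap talk, with a strategic analysis that involves no cryptography.

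Two questions remain open. First, with one speaker at a time there is a gap between the sufficient condition of Theorem~\ref{thm:turns} and the necessary condition $u_i(\pi)\ge w_i$, which holds for every order of speaking. Second, our solution concept, like that of HPS, requires nothing at views that the trembles reach with only negligible probability. The trembles in our constructions do not, for example, have a player publish his secret coins. The notion of an empty threat in \cite{HNR13} is a different one, and we do not claim that our protocols satisfy it. The necessary conditions of Theorem~\ref{thm:char} survive any additional demands on the trembles. We do not know which such demands leave them sufficient.

\end{document}
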